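# The scale function detects the primes of a compactly generated group, one prime at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner proved that, for a compactly generated group built up from $p$-adic Lie groups, the primes needed to build it are exactly those dividing values of its scale function. We prove this one prime at a time, assuming nothing at the other primes. At the prime $p$ we assume only that a local Sylow subgroup is finitely generated and soluble-by-linear, in any characteristic. The main tool is a Burnside-type theorem for commensurations of finitely generated soluble profinite groups. Finite generation cannot be dropped, even for two-dimensional Lie groups over $\mathbb F_p((t))$.

## 1. Introduction

Throughout, $G$ is a totally disconnected locally compact group, $s_G$ is its scale function [Wi], and $\mathbb P(G)$ is the set of primes dividing some value of $s_G$. The group is *uniscalar* if $\mathbb P(G)=\emptyset$, that is, if every element normalises a compact open subgroup. It is *pro-discrete* if it has arbitrarily small open normal subgroups. A *local $p$-Sylow subgroup* is a Sylow $p$-subgroup of a compact open subgroup. Local fields are non-archimedean. For profinite groups, generation, automorphisms and commutator subgroups are meant topologically.

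### Previous results

Glöckner–Willis [GW] and Parreau [Pa] proved that compactly generated uniscalar $p$-adic Lie groups are pro-discrete.

Glöckner [G1] considered the class $\mathbb{VSUB}_{\mathfrak p}$, for a set $\mathfrak p$ of primes. It consists of the groups $G$ with arbitrarily small compact normal subgroups $K$ such that an open subgroup of $G/K$ is a finite product of $p$-adic Lie groups with $p\in\mathfrak p$. Write $\mathbb P$ for the set of all primes. His main theorem [G1, Theorem 4.2] says:

> A compactly generated $G\in\mathbb{VSUB}_{\mathbb P}$ belongs to $\mathbb{VSUB}_{\mathfrak p}$ if and only if $\mathbb P(G)\subseteq\mathfrak p$.

The same holds for his smaller classes $\mathbb{MIX}_{\mathfrak p}$. The closest later results that I know are these.

* Wesolek [We1] and Caprace–Stulemeijer [CS] gave structure theorems for groups with a compact open subgroup that has finite rank, respectively is linear.
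* Compactly generated Lie groups over any local field are pro-discrete if all adjoint eigenvalues have absolute value $1$ [G2, Proposition 11.3]. In positive characteristic this hypothesis is stronger than being uniscalar.
* The $p$-adic theorem has a relative version for the intersection of all Levi subgroups [CGGL, Theorem 4.5].
* Uniscalar groups have compact open normal subgroups in some geometric situations [ALM, CFT].

In general, a compactly generated uniscalar group need not have a compact open normal subgroup ([KW, BM] and [G2, Proposition 11.4]).

### New results

Let $\mathcal C$ be the class of finitely generated profinite groups having an open subgroup $P_0$ and a closed soluble subgroup $N_0\trianglelefteq P_0$ such that $P_0/N_0$ is a finite direct product of compact linear groups over local fields. The field may depend on the factor.

This class contains all compact $p$-adic Lie groups, all finitely generated soluble profinite groups, and all finitely generated compact subgroups of $\mathrm{GL}_n(\mathbb F_q((t)))$. Membership is unchanged on passing to or from an open subgroup. Consider the following condition on $G$.

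> $(\mathrm C_p)$ Every identity neighbourhood contains a compact normal subgroup $K$ such that the local $p$-Sylow subgroups of $G/K$ belong to $\mathcal C$.

It holds, with $K=1$, whenever a local $p$-Sylow subgroup of $G$ belongs to $\mathcal C$.

**Theorem A.** *Let $G$ be compactly generated and satisfy $(\mathrm C_p)$ for one prime $p$. The following are equivalent.*

1. *$p\notin\mathbb P(G)$.*
2. *There is a compact normal subgroup $K$ such that $G/K$ has an open pro-$p'$ subgroup.*
3. *Every identity neighbourhood contains such a $K$.*

**Corollary B.** *Let $G$ be compactly generated and satisfy $(\mathrm C_p)$ for every $p$. Let $K$ be the normal core of any compact open subgroup. Then $G/K$ has an open subgroup that is a finite product $\prod_{p\in\mathbb P(G)}P_p$, with each $P_p$ an infinite finitely generated pro-$p$ group.*

Every $\mathbb{VSUB}_{\mathbb P}$-group satisfies all the conditions $(\mathrm C_p)$, and then the $P_p$ are $p$-adic Lie groups. So Corollary B contains Glöckner's theorem. The version for $\mathbb{MIX}$ follows by [G1, Theorem 2.11(b)].

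Theorem A is more general in two independent ways.

* **No product decomposition is assumed.** Let $X$ be the vertex set of the tree of $\mathrm{PGL}_2(\mathbb Q_p)$ and let $q\ne p$ be prime. Then $\mathbb F_q^X\rtimes\mathrm{PGL}_2(\mathbb Q_p)$ satisfies $(\mathrm C_p)$ but has no open pronilpotent subgroup.
* **No Lie structure is assumed.** The Sylow subgroup can have infinite rank. It can be $\mathbb F_p[[t]]\rtimes\overline{\langle1+t\rangle}$, or a finitely generated free soluble pro-$p$ group of any derived length.

Sylow subgroups of a group in $\mathcal C$ need not be finitely generated, so the next statement is separate.

**Theorem C.** *A compactly generated uniscalar group with a compact open subgroup in $\mathcal C$ is pro-discrete.*

Both theorems rest on the following result, which replaces Parreau's theorem where no Lie algebra is available. The terms are defined in §3.

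**Theorem D.** *Let $P$ be a finitely generated profinite group and let $\Gamma\le\mathrm{Comm}(P)$ be a finitely generated group all of whose elements are bounded. Suppose that $N$ is a closed, soluble, $\Gamma$-stable normal subgroup of $P$ and that the image of $\Gamma$ in $\mathrm{Comm}(P/N)$ is bounded. Then $\Gamma$ is bounded. In particular, $\Gamma$ is bounded if $P$ is soluble.*

Finally, finite generation cannot be removed from the definition of $\mathcal C$, even for analytic groups.

**Proposition E.** *For every prime $p$ there is a compactly generated, uniscalar, two-dimensional analytic Lie group over $\mathbb F_p((t))$ that has an elementary abelian compact open subgroup but no compact open normal subgroup.*

I do not know whether Theorem A holds for all finitely generated local Sylow subgroups.

## 2. Partial endomorphisms of modules

Fix the following data.

* A ring $R$ and an ideal $\mathfrak m$ containing the prime $p$.
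* A left $R$-module $M$ and a submodule $M'$ of index $p^\ell$, such that a power of $\mathfrak m$ annihilates $M/M'$.
* A finite non-empty set $S$ and, for each $s\in S$, an automorphism $\sigma_s$ of $R$ with $\sigma_s(\mathfrak m)=\mathfrak m$.
* Additive maps $f_s:M'\to M$ with $f_s(xa)=\sigma_s(x)f_s(a)$ for $x\in R$ and $a\in M'$.

For a word $w=s_1\cdots s_n$, put $\sigma_w=\sigma_{s_n}\circ\dots\circ\sigma_{s_1}$. Let $M_w$ be the domain of the partial map $f_w=f_{s_n}\circ\dots\circ f_{s_1}$. It is a submodule.

**Theorem 2.1.** *If $\sup_n[M:M_{w^n}]<\infty$ for each word $w$, then $\mathfrak m^\ell M\subseteq M_w$ for all words $w$.*

The proof optimises a filtration, in the spirit of extremal norms for the joint spectral radius. It uses a finite-semigroup form of Levitzki's nilpotency theorem.

*Proof.* We may assume $\ell\ge1$. The map $f_v$ embeds $M_v/M_{vw}$ semilinearly in $M/M_w$. Hence
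$$[M:M_{vw}]\le[M:M_v]\,[M:M_w],\tag{1}$$
and each $M/M_w$ is a finite $p$-group annihilated by a power of $\mathfrak m$. If its order is at most $p^c$, it is therefore annihilated by $\mathfrak m^c$.

**Step 1: an auxiliary module.** Let $E$ be the group of formal, possibly infinite, sums $\sum_wz_wa_w$ with $a_w\in M$. Let $E'$ be the subgroup where all $a_w\in M'$. Define operators on $E$ termwise by
$$z_v(z_wa)=z_{vw}a,\qquad x(z_wa)=z_w\,\sigma_w(x)a\quad(x\in R).$$
Then $xz_v=z_v\sigma_v(x)$. The map
$$\delta:E'\to E,\qquad \delta\Big(\sum_wz_wb_w\Big)=\sum_w\Big(z_wb_w-\sum_sz_{ws}f_s(b_w)\Big)$$
commutes with these operators, so they act on $L=E/\delta(E')$.

Let $\iota:M\to L$ send $a$ to the class of $z_\emptyset a$. If $z_\emptyset a=\delta(b)$, then $b_\emptyset=a$ and $b_{ws}=f_s(b_w)$, with all $b_w\in M'$. So $\ker\iota\subseteq\bigcap_wM_w$, and it suffices to prove $\mathfrak m^\ell L=0$.

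The submodules $L_n=\sum_{|w|=n}z_wL$ have the following properties.

* $L/L_1\cong M/M'$.
* The map $(v_s)\mapsto\sum_sz_sv_s$ is a bijection $L^S\to L_1$. Indeed, if $\sum z_sv_s=\delta(b)$ in $E$, then $b_\emptyset=0$. So $b=\sum z_sb^{(s)}$ and $v_s=\delta(b^{(s)})$.
* $\bigcap_nL_n=0$. Indeed, if $v$ and $\delta(b)$ agree on words of length less than $n$, then $v$ recursively determines the $b_w$ with $|w|<n$. Solutions for all $n$ therefore combine to a solution of $v=\delta(b)$.

A series whose terms tend to zero in the filtration $(L_n)$ converges, as one sees by lifting it to $E$. Thus $L$ is an abelian pro-$p$ group, and all our operators are continuous.

Call $e=(e_1,\dots,e_\ell)\in L^\ell$ a *basis* if the sums $\sum c_ie_i$ with $0\le c_i<p$ represent all $p^\ell$ cosets of $L_1$. Every element of $L$ then has a unique *expansion*
$$\sum_{w,i}c_{w,i}\,z_we_i,\qquad 0\le c_{w,i}<p.$$
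We call the $z_we_i$ *monomials*.

**Step 2: use of the hypothesis.** We claim:

> $(*)$ Given a non-empty word $w$ and $b\ge0$, there is $c$ such that no monomial $z_{w^nu}e_i$ with $n\ge0$ and $|u|\le b$ occurs in the expansion of an element of $\mathfrak m^cL$.

Put $\tau=w^nu$. Let $J$ be the sum of the submodules $z_yL$, where $y$ runs over the minimal words that are not prefixes of $\tau$. No such $y$ is a prefix of another, so expansions from different summands involve disjoint sets of monomials. Hence $z_\tau e_i$ does not occur in the expansion of any element of $J$. Also
$$L=J+\sum_{y\text{ a prefix of }\tau}z_y\iota(M).$$

Fix a letter $s_0$. For $a\in M'$ we have $z_y\iota(a)=\sum_sz_{ys}\iota(f_sa)$. By induction on $|y'|$, this gives
$$z_y\iota(M_{y's_0})\subseteq J\qquad\text{whenever }\tau=yy'.$$
Each such word $y's_0$ has the form $vw^mv'$ with $|v|\le|w|$ and $|v'|\le b+1$. By (1) and the hypothesis, $[M:M_{y's_0}]\le p^c$ for some $c$ depending only on $w$ and $b$. Hence $\mathfrak m^cL\subseteq J$, which proves $(*)$.

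**Step 3: the slope of a basis.** Let $d_{ij}$ be the least $|w|$ such that $z_we_j$ occurs in the expansion of $xe_i$ for some $x\in\mathfrak m$. Put $d_{ij}=\infty$ if there is no such $w$. Form the directed graph on $\{1,\dots,\ell\}$ with an edge $i\to j$ of length $d_{ij}$ whenever $d_{ij}$ is finite. Loops are allowed.

The *slope* $\theta(e)$ is the least mean edge length of a directed cycle, or $\infty$ if there is no cycle. It suffices to consider simple cycles, so
$$\theta(e)\in\tfrac1{\ell!}\mathbb Z_{\ge0}\cup\{\infty\}.\tag{2}$$

Some basis has positive slope. To see this, choose subgroups $L/L_1=D_1>\dots>D_{\ell+1}=0$ with factors of order $p$ and $\mathfrak mD_i\subseteq D_{i+1}$. Let $e_i$ lift a generator of $D_i/D_{i+1}$. Then $d_{ij}=0$ forces $j>i$.

In Steps 4–6 we fix a basis $e$ with $0<\theta=\theta(e)<\infty$ and construct a basis of larger slope.

**Step 4: a graded module.** No cycle has negative total length for the lengths $d_{ij}-\theta$. Let $a_i$ be the least such total length of a path starting at $i$, allowing the empty path. Then
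$$d_{ij}+a_j\ge a_i+\theta.$$
Give $z_we_i$ the *weight* $|w|+a_i$. Only finitely many monomials have weight below any given bound. Let $F^t$, respectively $F^{>t}$, consist of the elements whose expansions involve only weights $\ge t$, respectively $>t$.

Since $xz_we_i=z_w\sigma_w(x)e_i$, each $x\in\mathfrak m$ sends a monomial of weight $t$ into $F^{t+\theta}$. This applies to $x=p$. Hence any integer combination of monomials, finite or infinite, can be converted to its expansion by carrying in order of increasing weight. Each carry affects only strictly larger weights.

It follows that $F^t$ is an open subgroup, that $\mathfrak mF^t\subseteq F^{t+\theta}$, and that $B_t=F^t/F^{>t}$ is an $\mathbb F_p$-vector space with the monomials of weight $t$ as a basis. Thus $B=\bigoplus_tB_t$ is a free graded module over the free algebra $\mathbb F_p\langle z_s:s\in S\rangle$, with generators of degrees $a_1,\dots,a_\ell$. Each $x\in\mathfrak m$ acts on $B$ with degree $\theta$, and $xz_s=z_s\sigma_s(x)$.

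**Step 5: all sufficiently long products of elements of $\mathfrak m$ annihilate $B$.** Suppose not. By the commutation rule, one of the generators survives products of every length. So does its image under any $z_u$. We can therefore choose $t>\max a_i$ such that $B_t$ survives products of every length.

For homogeneous $b$ of degree greater than $\max a_i$, define $\partial_sb$ by $b=\sum_sz_s\partial_sb$. In these degrees $\partial_sx=\sigma_s(x)\partial_s$. For $w=s_1\cdots s_n$ put $\partial_w=\partial_{s_n}\cdots\partial_{s_1}$.

Write $\theta=g/h$ with $g,h$ positive integers. For $j\ge1$ let
$$\Sigma_j=\{\partial_w\,x_1\cdots x_{hj}\ :\ |w|=gj,\ x_i\in\mathfrak m\}\subseteq\mathrm{End}(B_t).$$
Each $\Sigma_j$ contains a non-zero map. The commutation rule and the equalities $\sigma_s(\mathfrak m)=\mathfrak m$ give $\Sigma_j\Sigma_k=\Sigma_{j+k}$.

Take a non-zero product $T_1\cdots T_j$ of elements of $\Sigma_1$ with $j>|\mathrm{End}(B_t)|$. Two of its initial subproducts coincide, so the intervening product $T$ is not nilpotent. Write $T=\partial_wx_1\cdots x_{hk}$. Then $T^n$ is $\partial_{w^n}$ composed with a product of $hkn$ elements of $\mathfrak m$.

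As $T^n\ne0$, the expansion of some element of $\mathfrak m^nL$ contains a monomial $z_{w^nu}e_i$ with $|u|+a_i=t$. For large $n$ this contradicts $(*)$.

**Step 6: increasing the slope.** Let $K_j\subseteq B$ be the graded subspace annihilated by all products of $j$ elements of $\mathfrak m$. Then $0=K_0\subseteq\dots\subseteq K_r=B$ for some $r$, and $\mathfrak mK_j\subseteq K_{j-1}$. By the commutation rule and freeness,
$$\sum_sz_sb_s\in K_j\iff b_s\in K_j\text{ for all }s.\tag{3}$$

Put $B_+=\sum_sz_sB$. Choose homogeneous elements $b_1,\dots,b_\ell$, with $b_i\in K_{\nu(i)}$, such that for each $j$ those with $\nu(i)\le j$ project to a basis of $(K_j+B_+)/B_+$. We may number them so that $b_i$ has degree $a_i$.

By (3) and induction on degree, $K_j$ is spanned by the $z_wb_i$ with $\nu(i)\le j$. Counting dimensions in each degree shows that all the $z_wb_i$ together form a vector space basis of $B$.

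Lift $b_i$ to $e_i'\in F^{a_i}$. By successive approximation, each element of $F^t$ is a sum $\sum c_{w,i}z_we_i'$ with $0\le c_{w,i}<p$, over pairs with $|w|+a_i\ge t$. The terms of weight $t$ represent its class in $B_t$. Taking $t=\min a_i$ shows that $e'$ is a basis of $L$.

For $x\in\mathfrak m$, the element $xe_i'$ lies in $F^{a_i+\theta}$ and has class $xb_i\in K_{\nu(i)-1}$. So the edge lengths for $e'$ satisfy
$$d'_{ij}+a_j\ge a_i+\theta,\qquad\text{with equality only if }\nu(j)<\nu(i).$$
Equality cannot hold all the way round a cycle. Hence $\theta(e')>\theta$.

**Step 7: conclusion.** By (2) and Step 6, for every $n$ there is a basis of slope at least $n$. Its edges of length less than $n$ form no cycle. So we can renumber it so that $d_{ij}<n$ implies $j>i$.

Let $H_i$ be the subgroup generated by $L_n$ and all $z_we_j$ with $j\ge i$. Then $H_1=L$, $\mathfrak mH_i\subseteq H_{i+1}$ and $H_{\ell+1}=L_n$. Hence $\mathfrak m^\ell L\subseteq\bigcap_nL_n=0$. ∎

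## 3. Bounded groups of commensurations

For a profinite group $P$, let $\mathrm{Comm}(P)$ be the group of germs at $1$ of isomorphisms between open subgroups [BEW]. It is unchanged on passing to an open subgroup.

A subgroup $\Gamma\le\mathrm{Comm}(P)$ is *bounded* if there is an open subgroup $V\le P$ such that every element of $\Gamma$ is represented by an automorphism of $V$. An element is *bounded* if the cyclic group it generates is bounded. For finitely generated $P$ we have two elementary facts.

**(B1)** *Given finitely many representatives of elements of a bounded group, there are arbitrarily small open subgroups that each representative maps onto itself.*

Indeed, $V$ is finitely generated, so it has arbitrarily small open characteristic subgroups.

**(B2)** *A finitely generated $\Gamma\le\mathrm{Comm}(P)$ with a bounded subgroup $\Gamma_0$ of finite index is bounded.*

For generators $\gamma$ and left coset representatives $t$, write $\gamma t=t'\gamma_t$ with $\gamma_t\in\Gamma_0$. Choose maps representing all these germs. By (B1), choose an open $V$ that is invariant under all $\gamma_t$ and on which these equations hold. Each $\gamma$ then permutes the subgroups $t(V)$ and so preserves their intersection.

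A closed normal subgroup $N\le P$ is *stable* under the germ of $f$ if, for all $a$ near $1$, we have $a\in N$ exactly when $f(a)\in N$. The germ then induces germs of $N$ and of $P/N$. If $P$ is finitely generated, bounded germs induce bounded germs, by (B1).

Call a closed subgroup *canonical* if it is characteristic and stable under all germs. The following are again canonical: intersections of two canonical subgroups, canonical subgroups of canonical subgroups, and preimages of canonical subgroups of a quotient by a canonical subgroup.

The derived series need not be canonical. The next lemma gives a substitute. It uses centralisers of small subgroups, a technique familiar from [CRW, We2].

**Lemma 3.1.** *Every soluble profinite group $N$ has a finite series of canonical subgroups with abelian factors.*

*Proof.* Call a canonical subgroup *good* if it is joined to $1$ by such a series. Let $C_i(N)$ be the closure of the directed union of the centralisers $C_N(V^{(i)})$, where $V$ runs over the open subgroups of $N$ and $V^{(i)}$ is the $i$-th derived subgroup.

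For open $A\le N$ we have $C_i(A)=A\cap C_i(N)$, so $C_i(N)$ is canonical. For large $i$ it equals $N$. We show by induction on $i$ that $C_i(N)$ is good for every soluble $N$.

*The case $i=0$.* The group $C_0(N)$ has dense FC-centre. It suffices to show that if a profinite group $E$ has dense FC-centre $F$, then $E'$ has dense FC-centre and is canonical in $E$. The first assertion holds because commutators of elements of $F$ generate a dense subgroup of $E'$.

For the second, let $A$ be open and normal in $E$. Choose a finite conjugation-invariant set $T\subseteq F$ with $E=TA$. The commutators $[t,g]$, for $t\in T$ and $g\in E$, form a finite conjugation-invariant set. Since $E=C_E(t)F$, they are commutators in the FC-group $F$, so they have finite order by B. H. Neumann's theorem. By Dietzmann's lemma they generate a finite normal subgroup $H$.

The quotient $E/HA'$ is abelian, so $A'$ is open in $E'$. The same follows for every open $A\le E$. An isomorphism $A\to B$ between open subgroups maps $A'$ onto $B'$. Hence $E'$ is canonical.

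*The inductive step.* Let $C$ and $X$ be closed normal subgroups with $[C,X']=1$, and put $Y=[C,X]\le C\cap X$. Then $[Y,X]\le X'$, so $[Y,X,C]=[Y,X,Y]=1$. The three subgroups lemma gives
$$[C',X]\le[Y,C],\qquad[Y,C,X]\le Y',\qquad[Y',X]=1.$$
Therefore
$$[C',X,X,X]=1.\tag{4}$$

Define $E_1=C_i(N)$, $E_2/E_1=C_i(N/E_1)$ and $E_3/E_2=C_i(N/E_2)$. By induction, $E_3$ is good. For $V$ open and normal in $N$, apply (4) to $X=V^{(i)}$ and $C=C_N(V^{(i+1)})$. We obtain successively
$$[C',X,X]\le E_1,\qquad[C',X]\le E_2,\qquad C'\le E_3.$$
These subgroups $C$ form a directed family whose union is dense in $C_{i+1}(N)$. So $C_{i+1}(N)'\le E_3$. Intersecting the series for $E_3$ with $C_{i+1}(N)$ shows that $C_{i+1}(N)$ is good. ∎

### Proof of Theorem D

The terms of the series in Lemma 3.1 are normal in $P$ and $\Gamma$-stable. By induction along it, we may assume that $N$ is abelian.

Choose a finite family $(\gamma_s)_{s\in S}$ of isomorphisms between open subgroups, closed under inversion, whose germs generate $\Gamma$. Take their domains so small that $a\in N$ if and only if $\gamma_s(a)\in N$. Let $A$ be an open normal subgroup of $P$ contained in all the domains.

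By (B1), some open subgroup $Q\le AN/N$ is mapped onto itself by all the induced maps $\bar\gamma_s$. Replace $P$ by the preimage of $Q$, replace $A$ by its intersection with that preimage, and restrict each $\gamma_s$ to $A$. Now
$$P=AN=\gamma_s(A)N\qquad(s\in S).\tag{5}$$

The ring $R=\mathbb Z[Q]$ acts on $N$ by conjugation, and $\bar\gamma_s$ induces an automorphism $\sigma_s$ of $R$. By (5), the map $\gamma_s:N\cap A\to N$ is $\sigma_s$-semilinear. Since $[A,N]\le N\cap A$, the group $Q$ acts trivially on $N/(N\cap A)$. Let $e$ be the order of this finite group.

Let $N_\infty$ be the set of elements of $N$ on which all composites of the maps $\gamma_s:A\to P$ are defined. It is a closed submodule, hence normal in $P$. Moreover $N_\infty\le A$ and $\gamma_s(N_\infty)\le N_\infty$.

Let $N_p$ be the Sylow $p$-subgroup of $N$. If $p\nmid e$, then $N_p\le A$ and so $N_p\le N_\infty$. If $p\mid e$, apply Theorem 2.1 with
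$$M=N_p,\qquad M'=N_p\cap A,\qquad\mathfrak m=(p,\ q-1:q\in Q).$$
To check its hypothesis, note that each composite $\gamma_w$ represents a bounded germ. By (B1) it preserves an open subgroup $V$ of its domain, and then $V\cap M\subseteq M_{w^n}$ for all $n$.

Consequently the ideal $\mathfrak a=(e,\ q-1:q\in Q)$ satisfies $\mathfrak a^\ell N\subseteq N_\infty$ for some $\ell$.

Let $N^{[i]}$ be the closure of $\mathfrak a^iN$. For a closed subgroup $W\le P$, put $\Omega(W)=\overline{[W,W]W^e}$. The group $N^{[i]}/N^{[i+1]}$ is central in $P/N^{[i+1]}$ and has exponent dividing $e$. Hence
$$\Omega(WN^{[i]})\,N^{[i+1]}=\Omega(W)\,N^{[i+1]}.$$
By induction on $i$, every closed subgroup $V$ with $VN=P$ satisfies $\Omega^i(V)N^{[i]}=\Omega^i(P)N^{[i]}$. Applying this to (5) gives
$$W:=\Omega^\ell(A)N_\infty=\Omega^\ell(\gamma_s(A))N_\infty\qquad(s\in S).$$

The subgroup $W\le A$ is open, because $A$ is finitely generated. The last display shows that $\gamma_s(W)\le W$. Our family was closed under inversion, so $\gamma_s(W)=W$ for all $s$. Thus $\Gamma$ is bounded. ∎

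### Adding a linear quotient

We use the following published results. Here $H$ and $H_i$ denote absolutely almost simple, simply connected algebraic groups over local fields $k$ and $k_i$.

**(L1)** A compact linear group $\Delta$ over a local field has closed normal subgroups $\Delta^3\le\Delta^2\le\Delta^1$ such that $\Delta/\Delta^1$ is finite, $\Delta^1/\Delta^2$ is abelian of finite exponent, and $\Delta^3$ is soluble. The factor $\Delta^2/\Delta^3$ is isomorphic to the image in the adjoint group of a compact open subgroup of a simply connected semisimple group over a local field. (Pink [Pi, Corollary 0.5].)

**(L2)** Every isomorphism between compact open subgroups of $H(k)$ extends to a topological automorphism of $H(k)$. (Pink [Pi, Corollary 0.3].)

**(L3)** Let $\Delta_i\le H_i(k_i)$, for $1\le i\le m$, be compact open subgroups meeting the centres trivially. No open subgroup of $\Delta_i$ is soluble. Every closed subgroup of $\prod\Delta_i$ with open normaliser is open in a subproduct. (Riehm's theorem; see [CS, Theorem 2.6 and Lemma 3.6].)

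**(L4)** If $H$ is anisotropic, then $H(k)$ is compact. Otherwise, every proper open subgroup of $H(k)$ is compact. (Bruhat–Tits–Rousseau and Tits; see [Pr] and [CS, Theorems 2.2 and 2.4].)

**Proposition 3.2.** *Let $P\in\mathcal C$. Suppose that a subgroup $\Lambda\le\mathrm{Comm}(P)$ contains the germs of the inner automorphisms of $P$ and consists of bounded elements. Then every finitely generated $\Gamma\le\Lambda$ is bounded.*

*Proof.* Apply (L1) to the linear factors in the definition of $\mathcal C$. They are finitely generated, so the groups $\Delta^1/\Delta^2$ are finite. The group of rational points of a simply connected semisimple group is a product of groups $H_i(k_i)$. After passing to an open subgroup of $P$, we therefore have a closed soluble normal subgroup $N$ with $P/N=\prod_{i=1}^m\Delta_i$ as in (L3).

Let $f:A\to B$ be an isomorphism between open subgroups of $P$. The image of $f(A\cap N)$ in $P/N$ is soluble and has open normaliser, so it is trivial by (L3). The same applies to $f^{-1}$. Thus $N$ is stable under $\mathrm{Comm}(P)$, and by Theorem D we may assume $N=1$.

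By (L3), $\Lambda$ permutes the commensurability classes of the $\Delta_i$. The kernel $\Lambda_0$ of this action has finite index, contains the inner germs, and embeds in $\prod\mathrm{Comm}(\Delta_i)$. Its projections $\Lambda_i\le\mathrm{Comm}(\Delta_i)$ consist of bounded elements. Put
$$O_i=\{h\in H_i(k_i):\text{the germ of conjugation by }h\text{ lies in }\Lambda_i\}.$$
This subgroup contains $\Delta_i$. It is invariant under the automorphisms that extend elements of $\Lambda_i$, which exist by (L2).

If $H_i$ is isotropic, some element of a split torus contracts a non-trivial unipotent subgroup. By (B1) its germ is not bounded, so $O_i\ne H_i(k_i)$. Hence $O_i$ is compact in all cases, by (L4).

Thus $\Lambda_0$ is represented by automorphisms of the finitely generated profinite group $\prod O_i$. These preserve an open characteristic subgroup contained in $P$, so $\Lambda_0$ is bounded. Now apply (B2) to $\Gamma\cap\Lambda_0\le\Gamma$. ∎

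## 4. Proofs of the main results

We begin with a standard observation.

**Lemma 4.1.** *Let $G$ be compactly generated, $D$ a dense subgroup and $U$ a compact open subgroup. There is a finitely generated $\Gamma\le D$ with $G=\Gamma U$. Every subgroup of $U$ normalised by $\Gamma$ lies in the normal core of $U$ in $G$.*

*Proof.* Choose a compact symmetric generating set $C=UCU$ and a finite set $F\subseteq D$ with $C\subseteq FU$. Inductively $C^n\subseteq F^nU$, so $\Gamma=\langle F\rangle$ satisfies $G=\Gamma U$. The core of $U$ is then $\bigcap_{\gamma\in\Gamma}\gamma U\gamma^{-1}$. ∎

### Proof of Theorem C

Let $P\in\mathcal C$ be a compact open subgroup. Conjugation defines a homomorphism $G\to\mathrm{Comm}(P)$. Every $g\in G$ normalises a compact open subgroup. That subgroup is finitely generated, so $g$ normalises arbitrarily small open subgroups. Hence the image of $G$ satisfies the hypotheses of Proposition 3.2.

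Given a compact open subgroup $U$, choose $\Gamma$ as in Lemma 4.1. By Proposition 3.2 and (B1), $\Gamma$ normalises an open subgroup of $U$. So the core of $U$ is open. ∎

### Proof of Theorem A

The implication (3)⇒(2) is trivial, and (2)⇒(1) is [G1, Proposition 6.2(b)].

Assume (1), and let $U$ be a compact open subgroup. We show that its core $K$ has the required property. Factoring out a compact normal subgroup does not change the scale [G1, Lemma 3.6]. By $(\mathrm C_p)$ we may therefore assume that a Sylow $p$-subgroup $T_1$ of $U$ belongs to $\mathcal C$.

**A substitute for the adjoint representation.** The Frattini subgroup $\Phi(T_1)$ is open in $T_1$. Choose an open normal subgroup $V\le U$ with $V\cap T_1\le\Phi(T_1)$.

Tate's theorem [T] says that a normal subgroup of a finite group has a normal $p$-complement if its intersection with a Sylow $p$-subgroup lies in the Frattini subgroup of that Sylow subgroup. Applied to the finite quotients of $U$, it gives a closed normal pro-$p'$ subgroup $O\le V$ such that $P=V/O$ is pro-$p$. The projection $\pi:V\to P$ maps $T=V\cap T_1$ isomorphically onto $P$. In particular $P\in\mathcal C$.

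For open $A\le V$, the group $A\cap O$ is the largest normal pro-$p'$ subgroup of $A$. So conjugation by $g\in G$ induces an isomorphism
$$\varphi_g:A_g\to A_{g^{-1}},\qquad A_g=\pi(V\cap g^{-1}Vg).$$
Taking germs gives a homomorphism $\rho:G\to\mathrm{Comm}(P)$ whose image contains the inner germs. The index $[P:A_g]$ is the $p$-part of $[V:V\cap g^{-1}Vg]$.

**Each $\rho(g)$ is bounded.** Let $W$ be tidy for $g$. By [Wi], the index $[W:W\cap g^{-n}Wg^n]$ equals $s_G(g)^n$ for $n\ge0$ and $s_G(g^{-1})^{-n}$ for $n\le0$. By assumption it is prime to $p$.

Put $W_0=V\cap W$. The index of $W_0\cap g^{-n}W_0g^n$ in $W\cap g^{-n}Wg^n$ is at most $[W:W_0]^2$. Taking $p$-parts, we obtain
$$[P:A_{g^n}]\le[V:W_0]\,[W:W_0]^2\qquad(n\in\mathbb Z).$$
The group $P$ has only finitely many open subgroups of each index. Hence $\varphi_{g^n}$ and $\varphi_{g^m}$ have the same domain and the same range for some $n\ne m$. Then $\varphi_{g^m}^{-1}\varphi_{g^n}$ is an automorphism of $A_{g^n}$ representing $\rho(g)^{n-m}$. By (B2), $\rho(g)$ is bounded.

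**Returning to $G$.** The commensurator of $T$ is dense in $G$, by Reid's local Sylow theorem [R, Theorem 1.2]. By Lemma 4.1 it contains a finitely generated subgroup $\Gamma$ with $G=\Gamma U$. By Proposition 3.2, $\rho(\Gamma)$ is bounded.

Conjugation by $\gamma\in\Gamma$ restricts to an isomorphism between open subgroups of $T$. Under $\pi:T\cong P$, this isomorphism represents $\rho(\gamma)$. Applying (B1) to generators of $\Gamma$, we find an open subgroup $T_0\le T$ normalised by $\Gamma$.

Lemma 4.1 gives $T_0\le K$. So $U/K$ has finite Sylow $p$-subgroups, and hence has an open pro-$p'$ subgroup. ∎

### Proof of Corollary B

Let $K$ be the core of the compact open subgroup $U$. It contains every normal subgroup of $G$ that lies in $U$. By $(\mathrm C_p)$, the Sylow $p$-subgroups of $U/K$ are therefore finitely generated. By Theorem A they are infinite exactly when $p\in\mathbb P(G)$.

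The group $U/K$ acts faithfully, fixing a vertex, on a Cayley–Abels graph with vertex set $G/U$. This graph is connected and has some finite degree $d$. So only primes $p\le d$ divide the order of $U/K$.

Apply Tate's theorem as above for each of these primes, and intersect the resulting open subgroups. The intersection has a normal $p$-complement for every $p$, so it is the direct product of its Sylow subgroups. Discarding the finite factors gives the required open subgroup. ∎

### Proof of Proposition E

We modify the permutational examples of [KW] and [G2, Proposition 11.4] so that conjugation becomes analytic.

Let $H$ be an infinite finitely generated torsion group, such as Grigorchuk's group. Let $\mathbb Z\times H$ act on $X=\mathbb Z\sqcup H$, with each factor translating its own part. Put
$$\Gamma=\mathrm{FSym}(X)\rtimes(\mathbb Z\times H),$$
where $\mathrm{FSym}(X)$ is the group of finitely supported permutations. This group is generated by $\mathbb Z\times H$ and the transposition $(0\ \ 1_H)$, so it is finitely generated.

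Let $A$ be the group of functions $X\to\mathbb F_p$ whose support meets $H$ in a finite set, with $U=\mathbb F_p^{\mathbb Z}$ as a compact open subgroup. Put $G=A\rtimes\Gamma$, with $\Gamma$ discrete. Then $G=\langle U,\Gamma\rangle$ is compactly generated.

*The group is uniscalar.* Write $g=a\phi\cdot(n,h)$ with $a\in A$ and $\phi\in\mathrm{FSym}(X)$. The union $F$ of the $\langle h\rangle$-orbits in $H$ that meet the support of $\phi$ is finite. The element $g$ normalises the compact open subgroup $\mathbb F_p^{\mathbb Z\cup F}$.

*It has no compact open normal subgroup.* An open normal subgroup contains the indicator function of some point of $\mathbb Z$. By transitivity it contains the indicator function of every point of $H$. So it meets infinitely many cosets of $U$.

*It is a Lie group.* Identify $U$ with $\mathbb F_p[[t]]^2$ by
$$(a_i)\mapsto\Big(\sum_{i\ge0}a_it^i,\ \sum_{i\ge0}a_{-i-1}t^i\Big).$$
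Near the identity, conjugation by $a\phi\cdot(n,h)$ is the linear map $(x,y)\mapsto(t^nx,t^{-n}y)$. So the two-dimensional analytic structure on $U$ extends to an analytic group structure on $G$. ∎

This group satisfies condition (1) of Theorem A. It fails condition (2): since $G$ is locally pro-$p$, a subgroup $K$ as in (2) would be open.
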